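# Weight Decay and the Geometry of Depth: Non-Normability and a Strict Hierarchy of ReLU Native Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weight decay on depth-$L$ ReLU networks induces a native function space $\mathcal F_L$. Ongie and Parhi proved that $\mathcal F_L$ is a $(2/L)$-normed quasi-Banach space. They asked whether it has an equivalent norm and whether every added layer enlarges it. We answer both questions for every input domain with nonempty interior in $\mathbb R^d$ and every output dimension. The space $\mathcal F_L$ is normable exactly when $L=2$ or $d=1$. For $d\ge2$, the exponent $2/3$ is optimal at depth three, and at depth $L\ge4$ there is no equivalent $q$-norm with $q>2/(L-4/3)$. For $d\ge2$ we also prove that $\mathcal F_L\subsetneq\mathcal F_{L+1}$ at every depth, and that the path-norm spaces are strictly nested as well.

**Keywords:** representation costs; quasi-Banach spaces; normability; depth separation; metric entropy

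**2020 Mathematics Subject Classification:** Primary 46A16, 68T07; Secondary 41A46, 46E15.

## 1 Introduction

A regularizer on the parameters of a model assigns a *representation cost* to each function, and the functions of finite cost form its *native space*. For kernel methods and shallow networks, this is a Hilbert or Banach space. For depth-$L$ ReLU networks with weight decay, Ongie and Parhi [10] showed that the native space $\mathcal F_L$ is complete under a quasi-norm whose $(2/L)$th power is subadditive. They also showed that its unit ball is nonconvex when $L>2$ and the input and output dimensions are both at least two.

Nonconvexity of one unit ball need not survive renorming. For example, the Schatten quasi-norms induced by deep linear networks are equivalent to norms in every fixed dimension. Whether $\mathcal F_L$ has an equivalent norm is left open in [10]. So is the strictness of the inclusion $\mathcal F_L\subset\mathcal F_{L+1}$ for $L\ge3$. In this paper, we settle both problems.

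### 1.1 Overview and Goals

Throughout, $\mathcal X\subset\mathbb R^d$ has nonempty interior, and functions take values in $\mathbb R^D$ with $D\ge1$. We measure the failure of the triangle inequality by
$$
\Delta_L(n):=\sup\big\{\|f_1+\dots+f_n\|_{\mathcal F_L}:\ \|f_j\|_{\mathcal F_L}\le1\big\}.
$$
An equivalent $q$-norm, that is, an equivalent quasi-norm with subadditive $q$th power, forces $\Delta_L(n)=O(n^{1/q})$. The results of [10] give $\Delta_L(n)\le n^{L/2}$, with equality for $n=2$ when $d,D\ge2$. For $d\ge2$ and every $D\ge1$, we prove
$$
\Delta_3(n)\ge c\,n^{3/2},\qquad \Delta_L(n)\ge c\,\frac{n^{L/2-2/3}}{(\log n)^{C}}\quad(L\ge4).
$$
This is Theorem 5.1. We also show that $\mathcal F_{L+1}$ contains functions that are not limits of depth-$L$ networks of bounded path norm (Theorem 5.3).

### 1.2 Roadmap

Section 2 reduces both problems to finite subsets of the plane. Section 3 treats depth three. Section 4 treats larger depths by a counting argument on a multiscale set. Section 5 derives the main theorems and compares them with earlier work. The appendices contain the longer proofs.

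## 2 Preliminaries

This section fixes notation and collects the elementary operations on networks used later.

### 2.1 Representation Costs and Native Spaces

Let $\sigma(t)=\max\{t,0\}$. A depth-$L$ network is a composition of $L$ affine maps, with weight matrices $W_1,\dots,W_L$ of arbitrary finite sizes, and with $\sigma$ applied entrywise between consecutive maps. Its cost is $\frac1L\sum_\ell\|W_\ell\|_F^2$. Biases are not penalized.

The representation cost $R_L(f)$ is the least limiting cost of a sequence of networks converging to $f$ pointwise on $\mathcal X$. This agrees with the definition in [10], by Theorem 4.3 and Lemma 9.1 there. Fix $x_*\in\mathcal X$ and put
$$
\mathcal F_L:=\{f:R_L(f)<\infty\},\qquad \|f\|_{\mathcal F_L}:=\max\{R_L(f)^{L/2},\|f(x_*)\|_2\}.
$$

**Theorem 2.1** ([10, Lemma 9.1, Theorem 9.3, Corollary 9.9]). *For $L\ge2$, $\|\cdot\|_{\mathcal F_L}$ is a complete $(2/L)$-norm. Convergence in $\mathcal F_L$ implies pointwise convergence, and $\mathcal F_L$ embeds continuously in $\mathcal F_{L+1}$.*

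By rescaling the layers, we may replace the $(L/2)$th power of the cost by $\prod_\ell\|W_\ell\|_F$.

We also need the path-norm classes. Let $\mathcal B_1$ consist of the scalar affine $1$-Lipschitz functions, and let
$$
\mathcal B_{\ell+1}:=\Big\{c+\sum_w t_w\sigma(g_w):\ c\in\mathbb R,\ g_w\in\mathcal B_\ell,\ \sum_w|t_w|\le1\Big\},
$$
where the sums are finite. Let $\mathcal V_L$ be the space of maps $\mathcal X\to\mathbb R^D$ whose coordinates lie in a multiple of the pointwise closure of $\mathcal B_L$. On compact domains these are the spaces of [7, 9], up to conventions on biases and indexing. By Cauchy–Schwarz, a network with $\prod_\ell\|W_\ell\|_F\le1$ has coordinates in $\mathcal B_L$. Together with $g=\sigma(g)-\sigma(-g)$, this gives
$$
\mathcal F_L\subset\mathcal V_L\subset\mathcal V_{L+1}.\tag{2.1}
$$

Let $\mathcal D$ be the set of differences of two convex $1$-Lipschitz functions. It is absolutely convex, and it is preserved by $\sigma$ because $\sigma(p-q)=\max\{p,q\}-q$. Hence $\mathcal B_\ell\subset\mathcal D$ for every $\ell$.

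### 2.2 Finite Input Sets

Let $X\subset[0,1]^2$ be finite and let $\ell\ge2$. For a vector-valued function $z$ on $X$, let $N_\ell(z)$ be the infimum of $\prod_j\|W_j\|_F$ over depth-$\ell$ networks equal to $z$ on $X$. This quantity is finite and homogeneous. Running networks in parallel shows that $N_\ell^{2/\ell}$ is subadditive. In particular, $N_\ell$ is continuous.

**Lemma 2.2.** *The following hold.*

1. *$N_{\ell+1}\le\sqrt2\,N_\ell$.*
2. *If $g_w\in\mathcal B_1$, then $N_2(c+\sum_w v_w\sigma(g_w))\le\sum_w\|v_w\|_2$.*
3. *If $\|a_w\|_2\le1$, then $N_{\ell+1}\big(\sum_w v_w\sigma(\langle a_w,z\rangle)\big)\le N_\ell(z)\sum_w\|v_w\|_2$.*

*Proof.* For (1), prepend an identity layer, which is possible since $X\subset[0,1]^2$. For (2) and (3), multiply the input of neuron $w$ by $\|v_w\|_2^{1/2}$ and divide its output weight by the same number. ∎

By (2), a continuous piecewise linear function of one coordinate that is constant near $-\infty$ has $N_2$ at most the sum of the norms of its slope jumps.

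**Lemma 2.3.** *Let $d\ge2$.*

1. *If $f_1,\dots,f_n:X\to\mathbb R$ satisfy $N_L(f_j)\le A$, then $\Delta_L(n)\ge N_L(\sum_j f_j)/A$.*
2. *If $\mathcal F_L\subset\mathcal V_{L-1}$, there is $C$, independent of $X$, such that every $f:X\to\mathbb R$ with $N_L(f)\le1$ lies in the closure of $C\mathcal B_{L-1}|_X$.*

*Proof.* Choose $\iota(x)=x_0+\rho(x_1,x_2,0,\dots,0)$ mapping $[0,1]^2$ into $\mathcal X$. Suppose $N_L(f)<A$. Compose a network for $f$ with the orthogonal projection onto the range of $\iota$ followed by $\iota^{-1}$. Place the result in the first output coordinate and subtract its value at $x_*$. This gives $F\in\mathcal F_L$ with $\|F\|_{\mathcal F_L}\le A/\rho$, such that $F^1\circ\iota-f$ is constant on $X$. Conversely, continuity of $N_L$ gives $N_L(F^1\circ\iota)\le\rho\|F\|_{\mathcal F_L}$ for all $F\in\mathcal F_L$. This proves (1).

For (2), the sets $\{F:F^1\in k\overline{\mathcal B_{L-1}}\}$, $k\in\mathbb N$, are closed, convex and symmetric, and they cover $\mathcal F_L$. By Baire's theorem, one of them contains a ball about the origin. Apply this to the extension just constructed and compose with $\iota$. ∎

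## 3 Three-Layer Networks and the Exponent 2/3

We construct $n$ functions that use different first-layer neurons and that a second input coordinate switches on and off independently. The lower bound rests on the fact that this coordinate acts on each second-layer neuron, to good approximation, through a single bias.

**Proposition 3.1.** *For every $n\ge2$ there are a finite set $X\subset[0,1]^2$ and functions $f_1,\dots,f_n:X\to\mathbb R$ with $N_3(f_j)\le6$ and $N_3(\sum_jf_j)\ge n^{3/2}/176$.*

*Proof.* Set
$$
M=2^n,\quad T=nM^2,\quad G=16n^2M^3,\quad N=GnT,\quad h=\frac1{4NT},\quad a=\frac h{GT},\quad \zeta=M^2a.
$$
Then $\zeta=h/(Gn)$ and $Ta=n\zeta$. Divide $[0,1)$ into $G$ equal *sections*, and each section into $n$ equal *blocks* numbered $1,\dots,n$. Each block contains $T$ of the points $x_i=i/N$. Label the numbers $0,Ma,\dots,(M-1)Ma$ as $y_\varepsilon$, $\varepsilon\in\{\pm1\}^n$. Let $X$ consist of all points $(x_i,y_\varepsilon)$ and $(x_i+h,y_\varepsilon)$.

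Let $A_j(x)$ be the sum of the tents of height $a$ on $[x_i,x_i+2h]$, over all $x_i$ in blocks numbered $j$. Let $B_j(y)$ interpolate the values $a(\varepsilon_j-1)/2$ at the points $y_\varepsilon$ linearly, and extend it by constants. Then $N_2(A_j)\le4$ and $N_2(B_j)\le2$. Hence $f_j(x,y)=\sigma(A_j(x)+B_j(y))$ has $N_3(f_j)\le6$. If $x_i$ lies in a block numbered $j$, the sum $f=\sum_kf_k$ satisfies
$$
f(x_i+h,y_\varepsilon)-f(x_i,y_\varepsilon)=a(1+\varepsilon_j)/2.\tag{3.1}
$$

Consider a network for $f$ with weight product $K$. We may assume $K\le n^2$. After rescaling,
$$
f=c+\sum_uv_u\sigma(z_u),\qquad z=c'+\sum_wa_w\sigma(g_w),
$$
where $\|v\|_2=K$, $g_w\in\mathcal B_1$ and $\sum_w\|a_w\|_2\le1$. Put $\rho_u=\sum_w|a_{wu}|$, so that $\|\rho\|_2\le1$. Let $\mu$ and $\mu_u$ be the measures that place masses $\|a_w\|_2$ and $|a_{wu}|$ at the kink, if any, of $\sigma(g_w(\cdot,0))$. Then $\|(\mu_u(I))_u\|_2\le\mu(I)$ for every interval $I$.

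*Freezing the dependence on $y$.* Write $z(x,y_\varepsilon)=U(x)+Z_\varepsilon(x)$, where $U=z(\cdot,0)$. Each function $\sigma(g_w(\cdot,y_\varepsilon))-\sigma(g_w(\cdot,0))$ is monotone, has one sign, and is bounded by $\zeta$. Hence $|Z_{\varepsilon,u}|\le\zeta\rho_u$, and $Z_\varepsilon$ has Euclidean total variation at most $\zeta$. Some section $\Omega$ therefore satisfies
$$
\mu(\Omega)+\frac1{M\zeta}\sum_\varepsilon\operatorname{Var}_\Omega Z_\varepsilon\le\frac2G.
$$
On $\Omega$, replace $Z_\varepsilon$ by one of its values $b_\varepsilon$. This changes the output by at most $2KM\zeta/G\le a/8$.

Let $I_1,\dots,I_n$ be the blocks of $\Omega$ and let $J=\{j:\mu(I_j)\le4/(Gn)\}$, so that $|J|\ge n/2$. Define
$$
c_{ju}(b)=\sum_{x_i\in I_j}\big[\sigma(U_u(x_i+h)+b)-\sigma(U_u(x_i)+b)\big].
$$
For uniformly random $\varepsilon$, (3.1) gives
$$
\mathbb E\sum_uv_u\sum_{j\in J}\varepsilon_jc_{ju}(b_{\varepsilon,u})\ge|J|\Big(\frac{Ta}2-\frac{Ta}4\Big)\ge\frac{n^2\zeta}8.\tag{3.2}
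$$

*Variation in the bias.* Let $\Gamma_{ju}$ be the variation of $c_{ju}$ on $[-\zeta\rho_u,\zeta\rho_u]$. The $i$th summand has variation equal to the length of the intersection of this interval with the segment from $U_u(x_i)$ to $U_u(x_i+h)$. Call $i$ *active* if the intersection is nonempty. The first active index in $I_j$ contributes at most $2\zeta\rho_u$.

Let $i'<i$ be consecutive active indices in $I_j$. Then $|U_u|\le\zeta\rho_u$ at two points of $[x_{i'},x_i+h]$ that are at least $1/(2N)$ apart. Every slope of $U_u$ on this interval is thus at most $4N\zeta\rho_u+\mu_u((x_{i'},x_i+h))$ in absolute value, and $i$ contributes at most $h$ times this number. These intervals cover each point at most twice. Hence
$$
\Gamma_{ju}\le3\zeta\rho_u+2h\mu_u(I_j),\qquad\text{and so}\qquad\|(\Gamma_{ju})_u\|_2\le11\zeta\quad(j\in J).
$$

*A maximal inequality.* Up to an additive constant, $c_{ju}$ is on $[-\zeta\rho_u,\zeta\rho_u]$ an average of step functions $\pm\Gamma_{ju}\mathbf 1_{\{b\ge t_j\}}$. The constants contribute zero to (3.2). For fixed signs and thresholds $t_j$, the sums $\sum_j\pm\varepsilon_j\Gamma_{ju}\mathbf 1_{\{b\ge t_j\}}$ are partial sums of independent symmetric variables, taken in a fixed order. Jensen's inequality and Doob's $L^2$ maximal inequality bound the left side of (3.2) by
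$$
2\sum_u|v_u|\Big(\sum_{j\in J}\Gamma_{ju}^2\Big)^{1/2}\le22K\zeta\sqrt n.
$$
Thus $K\ge n^{3/2}/176$. ∎

## 4 Deep Networks and Metric Entropy

For $L\ge4$ we use a planar set with $L-1$ scales. Most sign patterns on this set can be assembled efficiently by spending one layer on each scale. Covering estimates then show that no layer can be omitted, and that each further layer makes it more expensive to assemble many patterns at once.

In this section and the appendices, $n$ is large and $\lambda=\log n$. The sizes and accuracies $|X|,m,\delta,S,\eta,\tau,\mu$ lie between $n^{-C_0}$ and $n^{C_0}$, for an arbitrary fixed $C_0$. We write $A\lessapprox B$ if $A\le C\lambda^CB$, with $C$ depending only on $L$ and $C_0$. Each induction below has at most $L$ steps, and each step keeps the parameters in such a range.

### 4.1 Layers and Covering Numbers

We must record which neurons share their lower layers. A *system* $\mathfrak G$ is a collection of subsets of $\mathcal D$, called *families*. The system $\sigma\mathfrak G$ is obtained by applying $\sigma$ to every function. The system $\Lambda\mathfrak G$ consists of all families
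$$
\Big\{c+\sum_w\pi_w\alpha_wh_w:\ c\in\mathbb R,\ \sum_w\pi_w\alpha_w^2\le1\Big\},
$$
where $\pi$ is a finite probability vector and the $h_w$ belong to a single family of $\mathfrak G$. Put
$$
\mathfrak G_1=\{\mathcal B_1\},\qquad\mathfrak G_{\ell+1}=\Lambda\sigma\mathfrak G_\ell.
$$

Consider a network whose weight matrices have unit Frobenius norm, and let $H$ be the input of its $\ell$th affine map. The functions $\langle a,H\rangle+c$ with $\|a\|_2\le1$ lie in one family of $\mathfrak G_\ell$. This follows by induction: if $\rho_w$ are the nonzero row norms of the preceding matrix, take $\pi_w=\rho_w^2$ and $\alpha_w=a_w/\rho_w$. In particular, a scalar $f$ with $N_L(f)<1$ is the restriction to $X$ of a member of a family of $\mathfrak G_L$.

Every family of $\mathfrak G_\ell$ is contained in $\mathcal B_\ell$. Every member of $\mathcal B_{\ell+1}$ belongs to a family of $\Lambda\sigma\{\mathcal B_\ell\}$.

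An *$(m,\delta)$-grid* $\mathcal P$ is a cover of $X$ by $m^2$ *cells* $I\times I'$, where $I,I'$ range over $m$ intervals of length $\delta$ in $[0,1]$ with disjoint interiors. A point on a common boundary is assigned to one cell. Let $\|g\|_{\mathcal P}$ be the distance in $\ell^\infty(X)$ from $g$ to the functions that are affine on each cell.

Define $E(\mathfrak G,\mathcal P;S,\eta)$ as the logarithm of the $\eta$-covering number, in the seminorm $\max_k\|g_k\|_{\mathcal P}$, of the set of all tuples $(g_1,\dots,g_S)$ whose entries belong to a common family of $\mathfrak G$. Centers may be arbitrary functions on $X$. Clearly
$$
E(\mathfrak G,\mathcal P;S,\eta)\le S\,E(\mathfrak G,\mathcal P;1,\eta).\tag{4.1}
$$

**Remark 4.1.** Suppose $|g|\le3$ on $X$ and $\|g-\tilde g\|_{\mathcal P}\le\eta$. On each cell, the affine correction lies in a ball of radius $3+\eta$ about $-\tilde g$ and in a space of dimension at most three. Given $\tilde g$, a further $O(\lambda)$ bits therefore determine $g$ on that cell to within $2\eta$. Consequently, the same tuples have a $2\eta$-cover *modulo constants only* of logarithmic size $\lessapprox E(\mathfrak G,\mathcal P;S,\eta)+Sm^2$.

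The next two lemmas describe the two halves of a layer. They are proved in Appendix A.

**Lemma 4.2.** *If an $(m,\delta)$-grid $\mathcal P$ refines an $(m',\delta')$-grid $\mathcal P'$, then*
$$
E(\sigma\mathfrak G,\mathcal P;S,2\tau)\lessapprox E(\mathfrak G,\mathcal P';S,\tau)+S\min\{m'^2,\ m'\delta/\tau\}.
$$

**Lemma 4.3.** *For every $(m,\delta)$-grid $\mathcal P$ and every $\mu>0$,*
$$
E(\Lambda\mathfrak G,\mathcal P;S,\eta)\lessapprox\frac{Sm\delta}\mu+\frac{S\delta\mu}{\eta^2}+\sup_{S',\tau}E(\mathfrak G,\mathcal P;S',\tau).
$$
*The supremum, which is zero if empty, is over $0<\tau\le1$ and integers*
$$
1\le S'\le\lambda^9\,\tau\min\{\tau,\mu\}/\eta^2.\tag{4.2}
$$

The number $S'$ does not depend on $S$, because all $S$ functions use the same neurons. We will often use the consequence $S'/\tau\lessapprox\mu/\eta^2$ of (4.2).

### 4.2 A Multiscale Set and Its Sign Patterns

Fix $L\ge4$. Let $s$ be a large power of two, and set
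$$
n=s^2,\qquad s_i=s^{(4L)^{L-1-i}},\qquad m_i=s_1\cdots s_i\qquad(1\le i\le L-1),
$$
with $m_0=1$. Define
$$
P=m_{L-2}^2,\qquad S_\ell=\frac P{m_{\ell-1}^2},\qquad\kappa=m_1^{-5},\qquad\eta_3=\frac\kappa{s_2^{5/2}\sqrt{S_3}},\qquad\eta_{\ell+1}=\frac{\eta_\ell}{\sqrt{S_\ell}}.
$$
Thus $S_{L-1}=1$, $S_L=1/n$ and $\eta_L=\eta_{L-1}$. The side lengths of the cells will be
$$
\delta_0=1,\qquad\delta_1=m_1\kappa,\qquad\delta_i=m_is_{i+1}^2\eta_{i+1}\ \ (2\le i\le L-2),\qquad\delta_{L-1}=0.
$$
Put $V_i=m_i\delta_i$. Then
$$
V_1=m_1^2\kappa,\qquad V_i=P\eta_{i+1}/S_{i+2}\quad(2\le i\le L-2).\tag{4.3}
$$
We have $V_2/V_1=s_3^2(s_2S_3)^{-1/2}$, and $V_i/V_{i-1}=s_{i+1}^2S_i^{-1/2}$ for $3\le i\le L-2$. Since $\sqrt{S_i}=s_i\cdots s_{L-2}\le s_i^2$, each ratio $V_i/V_{i-1}$ with $2\le i\le L-2$ lies in $[s_i^{-2},1/4]$. Therefore
$$
\delta_i\le\frac{\delta_{i-1}}{4s_i}\quad(1\le i\le L-1),\qquad\frac{V_{i-1}}{s_{i-1}^{1/4}}\le\frac{V_i}{s_i}\quad(2\le i\le L-2).\tag{4.4}
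$$

The interval of level $0$ is $[0,1]$. To obtain level $i$, divide each interval of level $i-1$ into $s_i$ equal parts and keep the initial segment of length $\delta_i$ of each part. For $i\le L-2$, these intervals define an $(m_i,\delta_i)$-grid $\mathcal P_i$. Level $L-1$ consists of points. Let $X$ be its Cartesian square, so that $|X|=nP$.

**Proposition 4.4.** *For at least half of the functions $y:X\to\{\pm1\}$, there is a decomposition*
$$
\sqrt n\,y=f_1+\dots+f_n,\qquad N_L(f_k)\lessapprox1/\eta_L.
$$

The proof is given in Appendix B.

### 4.3 Entropy Bounds

The first estimate says that a function of depth $i+1$ carries little information inside the cells of level $i$.

**Proposition 4.5.** *For $1\le i\le L-2$,*
$$
E(\{\mathcal B_{i+1}\},\mathcal P_i;1,\eta)\lessapprox\frac{V_i}{\sqrt{s_i}\,\eta}.
$$

*Proof.* We have $E(\{\mathcal B_i\},\mathcal P_{i-1};1,\tau)\lessapprox V_i/(s_i\tau)$. For $i=1$ the left side is zero, and for $i\ge2$ this follows from induction and (4.4). Since $m_{i-1}\delta_i=V_i/s_i$, Lemma 4.2 and (4.1) give
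$$
E(\sigma\{\mathcal B_i\},\mathcal P_i;S',\tau)\lessapprox\frac{S'V_i}{s_i\tau}.
$$
Lemma 4.3 and $\delta_i\le V_i/s_i$ now give the bound $V_i/\mu+\mu V_i/(s_i\eta^2)$. Take $\mu=\eta\sqrt{s_i}$. ∎

The second estimate uses the sharing of neurons. Define
$$
(a_3,b_3)=\big(\tfrac35,\tfrac45\big),\qquad(a_4,b_4)=\big(\tfrac27,\tfrac67\big),\qquad(a_\ell,b_\ell)=\big(0,\tfrac6{3\ell-7}\big)\quad(\ell\ge5).
$$
For $\ell\ge4$ these exponents satisfy
$$
2a_\ell<b_\ell,\qquad\frac{1-a_\ell}{b_\ell}=\frac\ell2-\frac76.\tag{4.5}
$$

**Proposition 4.6.** *For $3\le\ell\le L$,*
$$
E(\mathfrak G_\ell,\mathcal P_{\ell-2};S,\eta)\lessapprox P\Big(\frac S{S_\ell}\Big)^{a_\ell}\Big(\frac{\eta_\ell}\eta\Big)^{b_\ell}+e_{\ell-2},\qquad\text{where}\quad e_i:=\frac{SV_i}{s_i^{1/4}\eta}.
$$

*Proof.* At level $i$ we apply Lemma 4.3 with $\mu\le s_i^{1/4}\eta$. In this range, $S\delta_i\mu/\eta^2$ and $\mu V_i/(\sqrt{s_i}\,\eta^2)$ are both at most $e_i$. Each step will give a bound of the form
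$$
e_i+SV_i/\mu+T(\mu),\tag{4.6}
$$
with $T$ nondecreasing. At the endpoint $\mu=s_i^{1/4}\eta$ the second term equals $e_i$. The bound therefore also holds for larger $\mu$, and we may optimize freely.

*Depth three.* Divide each interval of level $1$ into $r=\lceil\sqrt{\kappa/\mu}\,\rceil$ equal parts. This gives an $(m_1r,\delta_1/r)$-grid $\mathcal P$. Lemma 4.2 with $\mathcal P'=\mathcal P_1$, Proposition 4.5 and (4.1) yield
$$
E(\sigma\mathfrak G_2,\mathcal P;S',\tau)\lessapprox\frac{S'}\tau\Big(\frac{V_1}{\sqrt{s_1}}+\frac{V_1}r\Big).
$$
Apply Lemma 4.3 on $\mathcal P$. If $r\ge2$, return to $\mathcal P_1$ by Remark 4.1, at a cost $\lessapprox S(m_1r)^2\le4SV_1/\mu$. We obtain (4.6) with $i=1$ and $T(\mu)=V_1\mu^{3/2}\kappa^{-1/2}\eta^{-2}$. Balancing the last two terms gives
$$
m_1^2S^{3/5}(\kappa/\eta)^{4/5}=P(S/S_3)^{3/5}(\eta_3/\eta)^{4/5}.
$$

*From depth $\ell$ to depth $\ell+1$.* Let $3\le\ell\le L-1$ and $i=\ell-1$. Apply Lemma 4.2 with $\mathcal P=\mathcal P_i$ in two ways. With $\mathcal P'=\mathcal P_{i-1}$, use the induction hypothesis and (4.4). With $\mathcal P'=\mathcal P_i$, use Proposition 4.5 and $m_i^2=P/S_\ell$. Together these give
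$$
E(\sigma\mathfrak G_\ell,\mathcal P_i;S',\tau)\lessapprox P\min\Big\{\Big(\frac{S'}{S_\ell}\Big)^{a_\ell}\Big(\frac{\eta_\ell}\tau\Big)^{b_\ell},\ \frac{S'}{S_\ell}\Big\}+\frac{S'V_i}{\sqrt{s_i}\,\tau}.\tag{4.7}
$$
Under (4.2), the last term is $\lessapprox e_i$. Put $t=\tau/\eta_\ell$, $v=\mu/\eta_\ell$ and $\zeta=\eta_{\ell+1}/\eta$. Then (4.2) gives
$$
S'/S_\ell\lessapprox\zeta^2\,t\min\{t,v\}.
$$

Suppose $\ell=3$. The first entry of the minimum in (4.7) is $\lessapprox\zeta^{6/5}v^{2/5}$, the worst case being $t=v$. By (4.3), the last two terms of (4.6) are then
$$
P\Big(\frac S{S_4v}+\zeta^{6/5}v^{2/5}\Big).
$$
Optimizing over $v$ gives $P(S/S_4)^{2/7}\zeta^{6/7}$.

Suppose $\ell\ge4$. The minimum in (4.7) is
$$
\lessapprox\min\{\zeta^{2a_\ell}t^{2a_\ell-b_\ell},\ \zeta^2t^2\}\le\zeta^{2b_\ell/(2+b_\ell-2a_\ell)}=\zeta^{b_{\ell+1}}.
$$
Here we used (4.5): the first entry decreases in $t$ while the second increases. Taking $\mu=s_i^{1/4}\eta$ completes the induction. ∎

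## 5 Native Spaces and Their Quasi-Banach Geometry

We now return to functions $\mathcal X\to\mathbb R^D$.

### 5.1 Growth of Sums and Normability

**Theorem 5.1.** *Let $d\ge2$, $D\ge1$ and $n\ge2$. Then*
$$
\frac{n^{3/2}}{1056}\le\Delta_3(n)\le n^{3/2},\qquad\frac{c_L\,n^{L/2-2/3}}{(\log n)^{C_L}}\le\Delta_L(n)\le n^{L/2}\quad(L\ge4),
$$
*where $c_L,C_L>0$ depend only on $L$. Consequently, $\mathcal F_3$ has an equivalent $q$-norm if and only if $q\le2/3$. For $L\ge4$, the space $\mathcal F_L$ has no equivalent $q$-norm with $q>2/(L-4/3)$.*

*Proof.* The upper bounds follow from Theorem 2.1. The lower bound for $L=3$ follows from Proposition 3.1 and Lemma 2.3.

Let $L\ge4$. Since $\Delta_L$ is nondecreasing, it suffices to treat large powers of four $n$. Let $Y$ be the set of sign functions given by Proposition 4.4, and let $K=\max_{y\in Y}N_L(y)$. Then $K\ge1$, since $N_L$ bounds the Lipschitz constant. Subadditivity of $N_L^{2/L}$ gives
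$$
K\eta_L\lessapprox n^{(L-1)/2}.\tag{5.1}
$$
Each $y/(2K)$ is the restriction of a member of a family of $\mathfrak G_L$. Two distinct sign functions are at distance at least $1$ modulo constants, unless both are constant. Since $|Y|\ge2^{nP-1}$, Remark 4.1 implies
$$
nP\lessapprox P+E\big(\mathfrak G_L,\mathcal P_{L-2};1,\tfrac1{10K}\big).
$$
We have $S_L=1/n$, $V_{L-2}=nP\eta_L$ and $s_{L-2}=n^{2L}$. Proposition 4.6 therefore gives
$$
n\lessapprox1+n^{a_L}(K\eta_L)^{b_L}+n^{1-L/2}K\eta_L.
$$
By (5.1), the last term is $\lessapprox\sqrt n$. For large $n$, (4.5) now yields $n^{L/2-7/6}\lessapprox K\eta_L$.

Choose $y\in Y$ with $N_L(y)=K$. Its decomposition in Proposition 4.4 has $N_L(f_k)\lessapprox1/\eta_L$ and $N_L(\sum_kf_k)=\sqrt nK$. Lemma 2.3 gives $n^{L/2-2/3}\lessapprox\Delta_L(n)$.

The statements about $q$-norms follow because an equivalent $q$-norm implies $\Delta_L(n)=O(n^{1/q})$, and a $p$-norm is a $q$-norm for every $q\le p$. ∎

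**Corollary 5.2.** *Let $L\ge2$ and $D\ge1$. The space $\mathcal F_L$ has an equivalent norm if and only if $L=2$ or $d=1$. If $d\ge2$ and $L'\ge L+2$, then $\mathcal F_{L'}$ is not isomorphic to any subspace of $\mathcal F_L$.*

*Proof.* For $L=2$ the quasi-norm is a norm. Let $d=1$. Each coordinate of a network with weight product at most one is a piecewise linear member of $\mathcal D$. Its slope jumps have total size at most $4$, and its initial slope has size at most $2$. It is therefore realized by a two-layer network of cost at most $8$. Passing to limits gives $R_2\le8D\,R_L^{L/2}$. By Theorem 2.1, $\mathcal F_L=\mathcal F_2$ with equivalent quasi-norms.

For $d\ge2$ and $L\ge3$, Theorem 5.1 excludes an equivalent norm. It also shows that $\mathcal F_{L'}$ has no equivalent $(2/L)$-norm when $L'\ge L+2$, because $L'/2-2/3>L/2$. ∎

### 5.2 Strict Inclusions Between Depths

**Theorem 5.3.** *Let $d\ge2$, $D\ge1$ and $L\ge3$. Then $\mathcal F_L\not\subset\mathcal V_{L-1}$. In particular,*
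$$
\mathcal F_2\subsetneq\mathcal F_3\subsetneq\mathcal F_4\subsetneq\cdots\qquad\text{and}\qquad\mathcal V_2\subsetneq\mathcal V_3\subsetneq\mathcal V_4\subsetneq\cdots.
$$

*Proof.* Suppose $\mathcal F_L\subset\mathcal V_{L-1}$, and let $C$ be as in Lemma 2.3(2). If $L=3$, the functions of Proposition 3.1 satisfy $N_2(f_j)\le6C$. Then $N_3(\sum_jf_j)\le6\sqrt2\,Cn$, which is false for large $n$.

If $L\ge4$, take $Y$ and $K$ as in the preceding theorem. The functions $y/(CK)$ lie in the closure of $\mathcal B_{L-1}|_X$. Repeat the counting argument with Proposition 4.5 for $i=L-2$. Together with (5.1), it gives
$$
nP\lessapprox P+\frac{KV_{L-2}}{\sqrt{s_{L-2}}}=P\big(1+n^{1-L}K\eta_L\big)\lessapprox P.
$$
This is again false for large $n$. Both chains now follow from (2.1) and Theorem 2.1. ∎

### 5.3 Functional Analysis of Deep ReLU Networks

The closest earlier work is [10], which introduced $\mathcal F_L$ and posed the two problems. Its nonconvexity proof uses minors of the Jacobian. That method needs two outputs, and the violation of the triangle inequality it detects is bounded in terms of $\min\{d,D\}$ and $L$. Chen's neural Hilbert ladders [5] also give quasi-Banach spaces, and the systems $\mathfrak G_\ell$ are a finite-width version of his construction. The Banach spaces $\mathcal V_L$ are due to E and Wojtowytsch [7]. Nakhleh and Nowak [9] proved that they do not depend on depth when $d=1$. The univariate part of Corollary 5.2 is the counterpart of their result, and Theorem 5.3 shows that their collapse occurs only in dimension one.

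To our knowledge, earlier separations between these spaces distinguish depth two from larger depths [10, 11, 14]; see [12] for quantitative versions. Two recent results concern other measures of complexity. Safran [15] separates all adjacent depths in terms of *width*, as the input dimension grows. Brunck et al. [4] show that every finite ReLU network can be rewritten at depth three. Combined with their theorem, Theorem 5.3 shows that the spaces $\mathcal F_L$, $L\ge3$, are pairwise distinct although they arise from the same class of finite networks.

| Work | Spaces | Convexity | Dependence on depth |
|---|---|---|---|
| Ongie–Parhi [10] | $\mathcal F_L$ | Nonconvex ball for $L\ge3$ and $d,D\ge2$ | $\mathcal F_2\ne\mathcal F_3$ on $\mathbb R^d$, $d\ge2$ |
| Nakhleh–Nowak [9] | $\mathcal V_L$ | Normed by construction | Collapse for $d=1$ |
| This paper | Both | $\mathcal F_L$ not normable for $L\ge3$, $d\ge2$, $D\ge1$ | All inclusions strict for $d\ge2$ |

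Several ingredients of our proofs are classical. Lemma 4.3 builds on Maurey's sampling method [13], on multiscale entropy bounds for convex hulls [1], and on successive sparsification as used for zonoids [8]. Sharp entropy bounds for shallow networks appear in [16], and covering deep networks one layer at a time appears in [2]. The polyhedral approximation in Lemma A.1 follows Dudley [6] and Bronshtein and Ivanov [3]. Writing a ReLU network as a difference of convex functions is standard [17]. Appendix B combines the fast Walsh–Hadamard transform with Radon inversion, whose use for representation costs comes from [11].

## 6 Conclusion

In input dimension at least two, the nonconvexity induced by weight decay at depth $L\ge3$ survives every renorming, even for scalar outputs. Every added layer also enlarges the native space. We determined the growth of $\Delta_3(n)$ up to a constant factor. For $L\ge4$, we located the growth exponent only in the interval $[L/2-2/3,\,L/2]$, and its exact value remains open.

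## Appendix A: Proofs of Lemmas 4.2 and 4.3

Given a partition of $X$, choose in each piece at most three points spanning a simplex of maximal volume in the affine hull of that piece. Let $\Pi$ denote affine interpolation at these points, piece by piece. By maximality, all barycentric coordinates have absolute value at most one. Hence $\|I-\Pi\|\le4$ on $\ell^\infty(X)$.

**Lemma A.1.** *Let $\mathcal P$ be an $(m,\delta)$-grid.*

1. *For every convex $2$-Lipschitz function $c$, there are numbers $\beta_Q\ge0$ with $\sum_{Q\in\mathcal P}\beta_Q\le Cm$, such that all subgradients of $c$ on $Q$ lie within $\ell^\infty$-distance $\beta_Q$ of one vector.*
2. *For every $\mu>0$ there is a list of partitions of $X$ refining $\mathcal P$, of logarithmic size $\lessapprox m\delta/\mu$, with two properties. In each partition, the subdivided cells have at most $Cm\delta/\mu$ pieces in total. Whenever $h_w\in\mathcal D$, $t_w\ge0$ and $\sum_wt_w\le1$, some partition in the list satisfies*
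$$
\sum_wt_w|h_w-\Pi h_w|\le C\mu\quad\text{on }X.
$$

*Proof.* (1) Let $o$ be the center of $Q$ and put
$$
\beta_Q=\frac1\delta\sum_{j=1}^2\big[c(o+2\delta\mathbf e_j)+c(o-2\delta\mathbf e_j)-2c(o)\big].
$$
After subtracting a supporting affine function at $o$, we have $0\le c\le\delta\beta_Q$ on the set $\|x-o\|_1\le2\delta$. This set contains $x\pm\delta\mathbf e_j$ for all $x\in Q$, which gives the subgradient bound.

Each second difference is at most $2\delta$ times the increase of the slope over an interval of length $4\delta$. Along a row or column these intervals have bounded overlap, and the slope increases by at most $4$ in total. Summing over $m$ rows and $m$ columns gives $\sum_Q\beta_Q\le Cm$.

(2) Write $h_w=p_w-q_w$. Since $\Pi$ preserves constants, we may assume $p_w(0)=q_w(0)=0$. Apply (1) to $c=\sum_wt_w(p_w+q_w)$. At each $x\in X$ choose supporting affine functions of all $p_w$ and $q_w$. Let $l_x$ be the resulting supporting function of $c$, and let $\xi_x$ be its gradient. For $x,x'\in Q$,
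$$
0\le c(x)-l_{x'}(x)\le\langle\xi_x-\xi_{x'},x-x'\rangle.
$$
If $\beta_Q\delta\le\mu$, this is at most $4\mu$, and we leave $Q$ whole.

Otherwise, put $Tx=\beta_Qx+\delta\xi_x$. The inner product above is at most $\|Tx-Tx'\|_2^2/(4\beta_Q\delta)$. The points $Tx$ lie in a square of side $3\beta_Q\delta$, so $O(\beta_Q\delta/\mu)$ of them form a $\sqrt{\beta_Q\delta\mu}$-net. Round the coefficients of the corresponding functions $l_{x'}$ to multiples of $\mu$. Assign each $x\in Q\cap X$ to the first rounded function that is maximal at $x$.

The resulting partition is described by at most $Cm\delta/\mu$ pairs, each consisting of a cell and a rounded affine function with bounded coefficients. This defines the list. On every piece, $c-l_{x'}\le C\mu$ for some $x'$. Let $A_w$ be the difference of the supporting functions of $p_w$ and $q_w$ at $x'$. Then $\sum_wt_w|h_w-A_w|\le c-l_{x'}\le C\mu$ on that piece. Use this at $x$ and at the interpolation points, together with $h_w-\Pi h_w=(I-\Pi)(h_w-A_w)$. ∎

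### A.1 Proof of Lemma 4.2

Take a tuple from a family of $\mathfrak G$, and specify a center within $\tau$ of it on $\mathcal P'$. Consider one entry $g$. If $g$ has no zero in $[0,1]^2$, shift it by the smallest constant that creates one. This changes $\sigma(g)$ on the square only by a constant, so we may assume $|g|\le3$ there.

Write $\sigma(g)=p-q$, apply Lemma A.1(1) to $p$ and $q$ on $\mathcal P'$, and let $\beta_{Q'}$ be the sum of the two resulting numbers. Call $Q'$ *active* if $\beta_{Q'}\delta>\tau$. There are at most $\min\{m'^2,Cm'\delta/\tau\}$ active cells.

On every cell of $\mathcal P$ inside an inactive cell, $\sigma(g)$ is within $\tau$ of an affine function, so we use the approximation zero there. For each active cell, $O(\lambda)$ bits specify the cell and, by Remark 4.1, determine $g$ on it to within $2\tau$. They then determine $\sigma(g)$ to the same accuracy. Summing over the $S$ entries proves the lemma. ∎

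### A.2 Proof of Lemma 4.3

We describe a tuple in stages. Each stage uses fewer neurons than the last and describes them more accurately. Put
$$
\epsilon=\eta/\lambda^2,\qquad\tau_j=2^{1-j}\delta,\qquad\nu_j=\min\{\tau_j,\mu\},\qquad n_j=\tau_j\nu_j/\epsilon^2.
$$
Let $J=O(\lambda)$ be the first index $j\ge0$ with $\nu_j\le\epsilon$. For $j<J$, put $M_j=\lceil\lambda^4n_j\rceil$.

At stage $j$ we have functions
$$
z_k^j=\sum_w\pi_w\alpha_{kw}h_w,\qquad\sum_w\pi_w\alpha_{kw}^2\le1+\frac j{J+1}\qquad(1\le k\le S),
$$
with all $h_w$ in one family of $\mathfrak G$. At stage $0$ this is the given tuple, with constants removed. At a stage $j\ge1$, the index $w$ takes $M_{j-1}$ values.

*Describing the neurons.* Choose $\tilde h_w$ with $\|h_w-\tilde h_w\|_{\mathcal P}\le\tau_j$. At stage $0$, take $\tilde h_w=0$. At later stages, use an optimal cover, at cost $E(\mathfrak G,\mathcal P;M_{j-1},\tau_j)$. Since $M_{j-1}\le8\lambda^4n_j$, this pair of arguments satisfies (4.2).

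For each $k$, apply Lemma A.1(2) with weights $\pi_w(1+\alpha_{kw}^2)/3$. Let $\Pi_k$ be the resulting interpolation operator, and put $r_{kw}=(I-\Pi_k)h_w$. The function $(I-\Pi_k)\tilde h_w$ is within $4\tau_j$ of $r_{kw}$. Obtain $\tilde r_{kw}$ from it by applying the soft threshold $t\mapsto\operatorname{sgn}(t)\,\sigma(|t|-4\tau_j)$.

The error $u_{kw}=r_{kw}-\tilde r_{kw}$ satisfies $|u_{kw}|\le\min\{|r_{kw}|,8\tau_j\}$. Hence, at every point of $X$,
$$
|u_{kw}|\le8\tau_j,\qquad\sum_w\pi_w(1+\alpha_{kw}^2)|u_{kw}|\le C\nu_j.\tag{A.1}
$$

*Sampling.* Suppose $j<J$. Let $\alpha'_{kw}=\alpha_{kw}$ if $|\alpha_{kw}|\le\nu_j/\epsilon$, and let $\alpha'_{kw}=0$ otherwise. By (A.1),
$$
\sum_w\pi_w|\alpha_{kw}-\alpha'_{kw}|\,|u_{kw}|\le C\epsilon.
$$
Draw $w_1,\dots,w_{M_j}$ independently from $\pi$, using the same sample for all $k$. Set
$$
z_k^{j+1}=\frac1{M_j}\sum_{i}\alpha'_{kw_i}h_{w_i}.
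$$
For fixed $k$ and $x$, the variable $\alpha'_{kw}u_{kw}(x)$ is bounded by $8n_j\epsilon$ and has second moment at most $Cn_j\epsilon^2$. By Bernstein's inequality, its sample mean differs from its expectation by more than $\epsilon$ with probability at most $2e^{-c\lambda^4}$.

The variable $\alpha_{kw}'^2$ lies in $[0,n_j]$ and has mean at most $2$. Its sample mean exceeds its expectation by more than $1/(J+1)$ with probability at most $e^{-c\lambda^2}$. There are only $e^{O(\lambda)}$ pairs $(k,x)$, so some sample avoids all these events. For that sample, the coefficient bound required at stage $j+1$ holds.

At the last stage, put $z_k^{J+1}=0$. There (A.1) gives $|\sum_w\pi_w\alpha_{kw}u_{kw}|\le C\epsilon$ directly.

*Counting.* At every stage we can write $z_k^j-z_k^{j+1}=\sum_wt_{kw}h_w$ with $\sum_w|t_{kw}|\le3$. We have shown that, uniformly on $X$,
$$
z_k^j-z_k^{j+1}=\Pi_k\big(z_k^j-z_k^{j+1}\big)+\sum_wt_{kw}\tilde r_{kw}+O(\epsilon).
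$$
Specifying the $S$ partitions costs $\lessapprox Sm\delta/\mu$ bits. The first term on the right matters in $\|\cdot\|_{\mathcal P}$ only on subdivided cells. After subtracting a constant, it is determined there by at most three bounded values per piece. Rounding these values to accuracy $\epsilon$ also costs $\lessapprox Sm\delta/\mu$ bits.

The second term vanishes at stage $0$. At later stages, the bounded functions $\tilde r_{kw}$ are determined by the data already specified. Rounding the coefficients $t_{kw}$ to accuracy $\epsilon/M_{j-1}$ costs $\lessapprox SM_{j-1}\lessapprox S\delta\mu/\eta^2$ bits.

Sum over the $J+1$ stages. The total error is $O(\lambda\epsilon)\le\eta$, and the total number of bits obeys the claimed bound. ∎

## Appendix B: Proof of Proposition 4.4

Let $y$ be uniformly random in $\{\pm1\}^X$. We use the standard fact that the largest absolute value among $e^{O(\lambda)}$ Rademacher sums, each with coefficient norm at most $A$, has expectation $O(A\sqrt\lambda)$.

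### B.1 Walsh Coefficients

Let $H_i$ be a Hadamard matrix of order $s_i$. For $x\in X$, let $v^i(x)\in\{0,\dots,s_i-1\}^2$ be the position of its level-$i$ cell within its level-$(i-1)$ cell. For $k=(k',k'')$ in the same index set, put
$$
w_{i,k}(x)=H_i\big(k',v^i_1(x)\big)\,H_i\big(k'',v^i_2(x)\big).
$$
For $\mathbf k=(k_\ell,\dots,k_{L-1})$ with $3\le\ell\le L-1$, define $\phi_{\mathbf k}$ on each level-$(\ell-1)$ cell $Q$ to be the constant
$$
|Q\cap X|^{-1/2}\sum_{x\in Q\cap X}y(x)\prod_{i=\ell}^{L-1}w_{i,k_i}(x).
$$
Put $\phi_\emptyset=y$. Orthogonality gives
$$
\phi_{\mathbf k}=s_\ell^{-1}\sum_k\phi_{(k,\mathbf k)}\,w_{\ell,k}\qquad\text{for }\mathbf k=(k_{\ell+1},\dots,k_{L-1}).\tag{B.1}
$$
With probability at least $3/4$, all these functions are bounded by $B=C\sqrt\lambda$.

By (B.1), the $n$ functions $f_k=\phi_{(k)}w_{L-1,k}$ sum to $\sqrt n\,y$. Fix $k$. Let $\Phi_\ell$ be the vector of the $S_\ell$ functions $\phi_{(k_\ell,\dots,k_{L-2},k)}$. We prove that, on an event of probability at least $1/2$ that does not depend on $k$,
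$$
N_\ell(\Phi_\ell)\lessapprox\sqrt{S_\ell}/\eta_\ell\qquad(3\le\ell\le L-1).\tag{B.2}
$$

### B.2 The First Three Layers

On a level-$1$ cell $Q$ with lower left corner $o_Q$, use the coordinates $u=s_2(x-o_Q)/\delta_1\in[0,s_2]^2$. Each $u_j$ extends to a sawtooth function of $x_j$, so $N_2(u_j)\le Cm_1s_2/\delta_1=Cs_2/\kappa$.

The linear form $x_1+x_2/m_1$ maps distinct level-$1$ cells to intervals at least $m_1^{-2}/2$ apart. Composing it with trapezoids gives $N_2(\mathbf 1_Q)\le Cm_1^2$. Consequently,
$$
Z=\big(u_1,\ u_2,\ (2s_2m_1\mathbf 1_Q)_Q\big)\qquad\text{satisfies}\qquad N_2(Z)\le Cs_2/\kappa.
$$
Let $\mathcal A$ be the compact set of functions on $X$ that equal $\sigma(\omega\cdot u-t_Q)$ on each $Q$, where $\|\omega\|_2=1$ and $|t_Q|\le2s_2$. The direction is common to all cells, while the biases are independent. Each member of $\mathcal A$ has the form $\sigma(\langle a,Z\rangle)$ with $\|a\|_2\le\sqrt2$.

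Choose a smooth radial function $\chi$ equal to $1$ on $\|u\|_2\le1/2$ and to $0$ on $\|u\|_2\ge3/4$. By (4.4), the level-$2$ cell in position $v$ lies in $v+[0,1/4]^2$. A function $\phi=\phi_{(k_3,\dots,k_{L-1})}$ has a constant value $\phi(Q,v)$ on that cell. Hence $\phi=\sum_v\phi(Q,v)\chi(u-v)$ on $Q\cap X$.

Fourier inversion in polar coordinates gives
$$
\chi(u)=\int\psi(\omega\cdot u)\,d\omega,\qquad\psi(t)=\int_{\mathbb R}|\xi|\,\widehat\chi(\xi,0)\,e^{2\pi i\xi t}\,d\xi,
$$
where $\omega$ ranges over a half circle. One integration by parts shows that $|\psi^{(j)}(t)|\le C/(1+|t|)$ for $j=0,1,2$. Thus, on $Q\cap X$,
$$
\phi=\int G_{Q,\omega}(\omega\cdot u)\,d\omega,\qquad G_{Q,\omega}(t)=\sum_v\phi(Q,v)\,\psi(t-\omega\cdot v).
$$
A strip of unit width contains $O(s_2)$ of the points $v$. The values $\phi(Q,v)$ are normalized sums of disjoint sets of signs. Each $G^{(j)}_{Q,\omega}(t)$ is therefore a Rademacher sum with coefficient norm $O(\sqrt{s_2})$.

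Put $t_0=3s_2/2$ and
$$
M_\omega=\max_{\phi,Q}\Big(2|G_{Q,\omega}(-t_0)|+|G'_{Q,\omega}(-t_0)|+\int_{-t_0}^{t_0}|G''_{Q,\omega}|\Big),
$$
where $\phi$ ranges over all indices $(k_3,\dots,k_{L-1})$. Then $\mathbb EM_\omega\le Cs_2^{3/2}\sqrt\lambda$. By Markov's inequality, $\int M_\omega\,d\omega\lessapprox s_2^{3/2}$ with probability at least $3/4$. From now on, assume this event and the bound $B$.

Use Taylor's formula at $-t_0$, together with $1=\sigma(t+t_0+1)-\sigma(t+t_0)$ for $t\ge-t_0$. For $|t|\le t_0$ this gives
$$
G_{Q,\omega}(t)=\int\sigma(t-t')\,d\nu_Q(t'),
$$
where $\nu_Q$ is a signed measure on $[-2s_2,2s_2]$ of total variation at most $M_\omega$. Complete its positive and negative parts to mass $M_\omega$ by adding atoms at $2s_2$, where the neuron vanishes. Now draw the bias on each cell independently from the corresponding normalized measure. This expresses $x\mapsto G_{Q,\omega}(\omega\cdot u)$, on all cells at once, as $M_\omega$ times a difference of two averages of members of $\mathcal A$.

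Each coordinate of $\Phi_3$ thus lies in $2\int M_\omega\,d\omega$ times the absolutely convex hull of $\mathcal A$. This hull is closed because $X$ is finite. Lemma 2.2(3) gives
$$
N_3(\Phi_3)\lessapprox S_3\,s_2^{3/2}N_2(Z)\lessapprox S_3\,s_2^{5/2}/\kappa=\sqrt{S_3}/\eta_3.
$$

### B.3 The Remaining Layers

Let
$$
\Psi(t)=-1+\sigma(t+3)-2\sigma(t+1)+2\sigma(t-1).
$$
For $|t|\le1$ and $h,h'\in\{\pm1\}$, we have $\Psi(t+h+h')=t\,hh'$. Tripling the last layer of a network and appending the matrix $[U,-2U,2U]$ shows that
$$
N_{\ell+1}\big(U\Psi(z)\big)\le3\sqrt3\,\|U\|_F\,N_\ell(z).\tag{B.3}
$$

Let $\Xi_\ell$ have the same index set as $\Phi_\ell$, with entry $H_\ell(k_\ell',v_1^\ell)+H_\ell(k_\ell'',v_2^\ell)$ at every index that begins with $k_\ell$. It is the sum of a function of $x_1$ and a function of $x_2$, each constant on the intervals of level $\ell$. By (4.4), the gaps between these intervals are at least $\delta_{\ell-1}/(2s_\ell)$. Linear interpolation and Lemma 2.2 give
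$$
N_\ell(\Xi_\ell)\le Cm_\ell\sqrt{S_\ell}\,\frac{s_\ell}{\delta_{\ell-1}}=\frac{C\sqrt{S_\ell}}{\eta_\ell}.
$$

For $\ell\le L-2$, identity (B.1) reads
$$
\Phi_{\ell+1}=B\,U\Psi(\Phi_\ell/B+\Xi_\ell),
$$
where each column of $U$ has exactly one nonzero entry, equal to $1/s_\ell$. Thus $\|U\|_F=\sqrt{S_{\ell+1}}$. By (B.3) and induction,
$$
N_{\ell+1}(\Phi_{\ell+1})\lessapprox\sqrt{S_{\ell+1}}\,\sqrt{S_\ell}/\eta_\ell=\sqrt{S_{\ell+1}}/\eta_{\ell+1}.
$$
This proves (B.2). Finally, $f_k=B\,\Psi(\Phi_{L-1}/B+\Xi_{L-1})$, so (B.3) gives $N_L(f_k)\lessapprox1/\eta_{L-1}=1/\eta_L$. ∎
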